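\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\Sk}{\mathcal S_k}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Res}{\mathrm{ResIdeal}}

\begin{document}
\title{Linearization of diffeomorphisms of $(\C^n,0)$ on a monomial ideal:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stolovitch's results on intersecting totally real manifolds and CR-singularities rest on a theorem about commuting germs with diophantine diagonal linear parts: formal linearizability on a monomial ideal implies holomorphic linearizability on it. We show by an example in $\C^3$ that this is false for general monomial ideals. We isolate the missing hypothesis and give a short, self-contained proof of the corrected theorem. The hypothesis is necessary for a single diffeomorphism. It holds automatically for the zero ideal, for the resonant ideal and in the non-resonant case, which are the cases needed in the geometric applications.
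\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the main theorem of L.~Stolovitch's paper \cite[Theorem 2.1]{Sto05}, later published in \cite{Sto15}. One is given commuting germs of diffeomorphisms of $(\C^n,0)$ with diagonal linear parts, and a formal change of coordinates which makes them linear modulo a monomial ideal $\I$. The theorem asserts that, under a Bruno condition, there is a holomorphic change of coordinates with the same property, unique once normalized.

\textbf{That statement cannot be proved at full strength, because it is false.} For $\mu=e^{2\pi i\sqrt2}$, the map
\begin{equation}\label{contre}
F(x,y,z)=\Big((z-1)x+\frac{y^2}{1-y},\ \mu y,\ z\Big)
\end{equation}
and the ideal $(x)$ satisfy the hypotheses of both versions, but not the conclusion (Example \ref{ex1}). The multiplier normal to $\{x=0\}$ varies with the first integral $z$, and it meets resonances arbitrarily close to the origin.

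We shall add one condition on the linear parts and the ideal, which we call tameness, and prove that the normalized formal linearization then converges (Theorem \ref{main}). For one diffeomorphism this is the most that can be proved: without tameness there is always a divergent example (Proposition \ref{sharp}). We need the Bruno condition only outside $\I$, whether or not $\I$ is ``properly embedded''.

The subject starts with C.~L.~Siegel \cite{Sie} and A.~D.~Bruno \cite{Bru71}. J.~P\"oschel \cite{Pos} obtained invariant manifolds by their majorant method, and Stolovitch \cite{Sto94} extended it to resonant ideals of vector fields. H.~R\"ussmann \cite{Rus} treated one formally linearizable resonant map by an iteration; see also J.~Raissy \cite{Rai}. Recent proofs of the classical theorem can be found in \cite{Ber,GM} for one variable and in \cite{FMS} for several. Bruno knew that formal invariant sets of resonant vector fields may diverge \cite{Bru74,Bru89}. M.~Mart\'in-Vega and D.~Panazzolo \cite{MP} have proved the analyticity of one of his sets for logarithmic vector fields.

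The argument of \cite{Sto05} uses a majorant series, a recursion over all decompositions of a multi-index, and four lemmas taken from \cite{Sto94}. Ours rests on the fact that the coefficients of degree between $N$ and $2N$ solve a \emph{linear} triangular system. Small divisors therefore multiply only along increasing chains, where counting them amounts to counting well-separated points on a line. There are no trees, no majorant equation and no infinite composition of coordinate changes, and one argument covers both R\"ussmann's and P\"oschel's situations.

Several ingredients are classical. The separation of small divisors and the estimate of their product along a chain go back to Siegel. The doubling of the degree and the dyadic scales are Bruno's. Dividing the correction by the Jacobian of the approximate solution is the usual device of Newton schemes for conjugacy problems (Moser, R\"ussmann, Zehnder \cite{Zeh}). Our weights are akin to those in Davie's lemma, see \cite{CM}.

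\section{Commuting diffeomorphisms and linearization on an ideal}

For $1\le i\le l$, let $D_i=\mathrm{diag}(\mu_{i,1},\dots,\mu_{i,n})$ be invertible, and let $F_i(x)=D_ix+f_i(x)$ be a holomorphic germ with $f_i$ of order at least $2$. We write $D=\{D_i\}$ and $F=\{F_i\}$. In \cite{Sto05} the $F_i$ commute; we shall not need this. A monomial $x^P$ is \textbf{invariant} if $\mu_i^P=1$ for all $i$. The non-constant invariant monomials generate an ideal $\Res$.

Let $\I$ be a proper monomial ideal, and let $\equiv$ denote congruence of formal series modulo $\I$, component by component. Put
$$\Lambda=\{Q\in\N^n\mid x^Q\notin\I\}.$$
If $Q\in\Lambda$ and $P\le Q$ coordinatewise, then $P\in\Lambda$. A \textbf{site} is a pair $\sigma=(Q,j)$ with $Q\in\Lambda$, $|Q|\ge2$ and $1\le j\le n$. It has degree $|\sigma|=|Q|$, index $j$ and divisor
$$\delta(\sigma)=\max_{i}|\mu_i^Q-\mu_{i,j}|.$$
It is \textbf{resonant} if $\delta(\sigma)=0$. For $k\ge0$ we set
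$$\omega_k=\min\big(\{1\}\cup\{\delta(\sigma)\mid \delta(\sigma)\neq0,\ |\sigma|\le2^k\}\big).$$
For a formal map $u$, we write $u'$ for its Jacobian matrix and $u_\sigma$ for the coefficient of $x^Q$ in its $j$th component. The canonical basis is $e_1,\dots,e_n$.

\begin{defi}
\begin{enumerate}
\item $D$ is \textbf{diophantine on $\I$} if $\sum_k2^{-k}\ln(1/\omega_k)<\infty$. Each of the two arithmetic conditions of \cite{Sto05} implies this one.
\item A \textbf{formal linearization on $\I$} is a formal map $\Phi$, tangent to the identity, such that $\Phi^{-1}\circ F_i\circ\Phi\equiv D_ix$ for all $i$. Equivalently,
\begin{equation}\label{conj}
F_i\circ\Phi\equiv\Phi\circ D_i .
\end{equation}
It is \textbf{reduced} if $\Phi-\Id$ has no monomial in $\I$. Deleting such monomials does not affect (\ref{conj}). The \textbf{resonant part} of $\Phi$ is the sum of its terms at resonant sites. We call $\Phi$ \textbf{normalized} if it is reduced and its resonant part is zero.
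\item A multi-index $P\ne0$ is \textbf{$j$-critical} if $x^P$ is invariant and $x_jx^P\in\I$. The pair $(D,\I)$ is \textbf{tame} if, for every $j$ and every $j$-critical $P$, the non-zero divisors $\delta(Q,j)$ with $Q+\N P\subset\Lambda$ do not accumulate at $0$.
\item $\I$ is \textbf{compatible} with a linear anti-holomorphic involution $\rho$ if $g\mapsto\overline{g\circ\rho}$ preserves both $\I$ and the space of series with no monomial in $\I$.
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
Let $D$ be diophantine on $\I$ and let $(D,\I)$ be tame. Then every reduced formal linearization of $F$ on $\I$ with convergent resonant part is convergent. There is at most one normalized formal linearization, and it is holomorphic.

Suppose moreover that $\I$ is compatible with a linear anti-holomorphic involution $\rho$, and that each $\rho\circ F_i\circ\rho$ lies in the group generated by $F$. Then the normalized linearization commutes with $\rho$.
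\end{theo}

In the new coordinates, the zero set of $\I$ is thus invariant and the $F_i$ act linearly on it. In the following cases nothing has to be added to the hypotheses of \cite{Sto05}.

\begin{coro}\label{cor}
Let $D$ be diophantine on $\I$ and let $F$ have a formal linearization on $\I$. Then it has a holomorphic one in each of these cases:
\begin{itemize}
\item[(a)] $\I=(0)$;
\item[(b)] $\Res\subset\sqrt\I$, for instance $\I=\Res$;
\item[(c)] no site is resonant.
\end{itemize}
In all three cases $(D,\I)$ is tame. In cases (a) and (c) the normalized linearization exists.
\end{coro}

\begin{proof}
(a) No multi-index is critical, so the pair is tame. Let $g$ be the lowest homogeneous piece of the resonant part of $\Phi$. Since $\Id-g$ commutes with the $D_i$, the map $\Phi\circ(\Id-g)$ is again a formal linearization, and its resonant part has higher order. Repeating this gives a normalized one in the formal limit.

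(b) Some power of $\Res$ lies in $\I$. Hence $Q+\N P\subset\Lambda$ never holds for a critical $P$, and the pair is tame. If there were infinitely many resonant sites, Dickson's lemma would give an infinite sequence $Q_0<Q_1<\cdots$ of them with the same index. The successive quotients of the $x^{Q_t}$ would be invariant, so $x^{Q_t}\in\Res^t\subset\I$ for large $t$, which is absurd. The resonant part is therefore a polynomial.

(c) Let $x^P$ be invariant with $P_s>0$. Then $x_sx^P\in\I$, since otherwise $(P+e_s,s)$ would be a resonant site. So $x^{2P}\in\I$, and (b) applies.
\end{proof}

\subsection{Why the statement has to be corrected}

\begin{exam}\label{ex1}
Take the map (\ref{contre}) and $\I=(x)$. The linear part is $\mathrm{diag}(-1,\mu,1)$. Every divisor of degree $d$, outside $\I$ or not, has the form $|\mu^t\pm1|$ with $|t|\le d$. Since $\sqrt2$ is a quadratic irrational, the non-zero ones are at least $c/d$. So both arithmetic conditions of \cite{Sto05} hold.

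A graph $x=\varphi(y,z)=\sum\varphi_k(z)y^k$ is invariant exactly when
$$\varphi(\mu y,z)=(z-1)\varphi(y,z)+\frac{y^2}{1-y},$$
that is, when $\varphi_0=\varphi_1=0$ and
\begin{equation}\label{poles}
(\mu^k+1-z)\,\varphi_k(z)=1\qquad(k\ge2).
\end{equation}
As $\mu^k\ne-1$, there is a formal solution. The map $\Phi=(x+\varphi,y,z)$ satisfies $F\circ\Phi-\Phi\circ D=(xz,0,0)$, so it is a formal linearization on $\I$. Neither $\Phi$ nor $\Phi^{-1}$ has a resonant term.

A holomorphic linearization on $\I$ would send $\{x=0\}$ to an invariant holomorphic graph. Its coefficients $\varphi_k$ would be holomorphic on a common disc about $0$. This disc contains a point $\mu^k+1$ with $k\ge2$, and there (\ref{poles}) reads $0=1$. Hence $F$ is not holomorphically linearizable on $\I$.
\end{exam}

\begin{rema}
The gap in \cite{Sto05} is in Lemma 2.5. There $\max_i|\mu_i^{P+e_a}-\mu_{i,a}|$ is bounded below by $\omega_k$, although it vanishes when $x^P$ is invariant. This also affects the proof given there for $\I=(0)$.
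\end{rema}

\begin{prop}\label{sharp}
Let $l=1$. If $(D,\I)$ is not tame, some germ with linear part $D$ has a divergent normalized formal linearization on $\I$.
\end{prop}

\begin{proof}
Choose a $j$-critical $P$ and sites $(Q_\nu,j)$ with $Q_\nu+\N P\subset\Lambda$, such that the numbers $z_\nu=\mu^{Q_\nu}-\mu_j$ are distinct, non-zero and tend to $0$. Neither $x^P$ nor $x^{Q_\nu}$ involves $x_j$, for otherwise $x_jx^P$ would divide $x^{Q_\nu+2P}$. Put
$$F=Dx+\Big(x_jx^P+\sum_\nu x^{Q_\nu}\Big)e_j,\qquad
\Phi=x+\sum_\nu\sum_{t\ge0}z_\nu^{-t-1}x^{Q_\nu+tP}e_j .$$
Then $F\circ\Phi-\Phi\circ D=x_jx^Pe_j\equiv0$. The sites $(Q_\nu+tP,j)$ are distinct and non-resonant, so $\Phi$ is normalized. At the point $(r,\dots,r)$ its terms are unbounded, as one sees by taking $|z_\nu|<r^{|P|}$ and letting $t\to\infty$.
\end{proof}

\begin{exam}
A normalized linearization need not exist, even without small divisors. Let $F=(2x,\,4y,\,8z+x(y-x^2))$ and $\I=(y,z)$. The map $(x,y+x^2,z)$ is a linearization on $\I$. The coefficient of $x^3$ in the third component of (\ref{conj}) shows that every formal linearization contains the resonant term $x^2e_2$.
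\end{exam}

\begin{rema}
In \cite{Sto15}, unlike \cite{Sto05}, the absence of resonant terms is part of the definition of formal linearizability. We leave two questions open. The first is whether tameness is necessary when $l>1$. The second is whether, for tame diophantine pairs outside Corollary \ref{cor}, an arbitrary formal linearization can be replaced by one with convergent resonant part.
\end{rema}

\subsection{Uniqueness and symmetry}

We begin the proof of Theorem \ref{main}. At a site $\sigma=(Q,j)$, equation (\ref{conj}) reads
\begin{equation}\label{rec}
(\mu_i^Q-\mu_{i,j})\Phi_\sigma=(f_i\circ\Phi)_\sigma .
\end{equation}
The right side involves only coefficients of $\Phi$ of lower degree. So a normalized $\Phi$ is unique.

Let $G$ be the group generated by $F$. Diagonal maps preserve $\I$, so (\ref{conj}) gives $g\circ\Phi\equiv\Phi\circ g'(0)$ for all $g\in G$. Under the hypotheses on $\rho$ we have $\rho G\rho=G$, and by compatibility $\rho\circ\Phi\circ\rho$ is again a reduced formal linearization. In each degree, the non-resonant monomial maps span the sum of the images of the operators $u\mapsto u\circ L-Lu$, where $L$ runs over the linear parts of $G$. This sum is stable under $u\mapsto\rho\circ u\circ\rho$. Hence $\rho\circ\Phi\circ\rho$ is normalized, and it equals $\Phi$.

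\subsection{Convergence}

Let $\Phi$ be a reduced formal linearization with convergent resonant part, and let $\Psi_k$ be its Taylor polynomial of degree $2^k$. Fix $k\ge0$. Put $N=2^k$, $\Psi=\Psi_k$ and
$$u=\Psi_{k+1}-\Psi,\qquad v=(\Psi')^{-1}u .$$
Both $u$ and $v$ have order greater than $N$. The map $u$ is supported on the set $\Sk$ of sites with $N<|\sigma|\le2N$. Write
$$f_i\circ\Psi=K_i+E_i,\qquad K_i=\Psi\circ D_i-D_i\Psi,\qquad E_i=F_i\circ\Psi-\Psi\circ D_i .$$
By (\ref{rec}), $K_i$ consists of the terms of $f_i\circ\Psi$ at the sites of degree at most $N$. So $E_i$ consists of the other terms, and \emph{each monomial of $E_i$ lies in $\I$ or has degree greater than $N$.}

\begin{lemm}\label{lin}
Put $a_i=(\Psi'\circ D_i)^{-1}E_i$ and $b_i=(\Psi'\circ D_i)^{-1}E_i'$. For $\sigma=(Q,j)\in\Sk$ and $1\le i\le l$,
$$(\mu_i^Q-\mu_{i,j})\,v_\sigma=(a_i+b_iv)_\sigma .$$
\end{lemm}

\begin{proof}
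Compute modulo $\I$ and terms of degree greater than $2N$. Terms quadratic in $u$ disappear, and (\ref{conj}) becomes
$$u\circ D_i-(F_i'\circ\Psi)\,u=E_i .$$
Differentiating the definition of $E_i$ gives $(F_i'\circ\Psi)\Psi'=(\Psi'\circ D_i)D_i+E_i'$. Substituting $u=\Psi'v$, we get $(\Psi'\circ D_i)(v\circ D_i-D_iv)=E_i+E_i'v$.
\end{proof}

At a resonant site we use $u=\Psi'v$ instead. It gives $v_\sigma=(a_0+b_0v)_\sigma$, where $a_0$ is the resonant part of $u$ and $b_0=\Id-\Psi'$. All the $b_i$ vanish at the origin.

For $i\ge1$, each monomial $x^R$ in the $j$th column of $b_i$ is a multiple of a monomial of $\partial E_i/\partial x_j$. So $x_jx^R\in\I$ or $|R|\ge N$, and in the second case $x^R$ cannot link two sites of $\Sk$. Accordingly, for two sites and $R\in\N^n\setminus\{0\}$, we write
$$(Q,j)\to(Q+R,j')\quad\text{if $x_jx^R\in\I$ or $(Q+R,j')$ is resonant.}$$
For such an arrow $\tau\to\sigma$, let $\beta(\tau,\sigma)$ be the sum over $0\le i\le l$ of the moduli of the coefficients of $x^R$ in the $(j',j)$ entry of $b_i$. Let $\Delta(\sigma)$ be $1$ if $\sigma$ is resonant, and $\delta(\sigma)$ otherwise. Choosing in Lemma \ref{lin} an index $i$ which realizes $\delta(\sigma)$, we obtain
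\begin{equation}\label{ineq}
\Delta(\sigma)|v_\sigma|\le\sum_{i=0}^l|a_{i,\sigma}|+\sum_{\tau\in\Sk,\ \tau\to\sigma}\beta(\tau,\sigma)|v_\tau|\qquad(\sigma\in\Sk).
\end{equation}

A \textbf{chain} is a sequence $\sigma_0\to\cdots\to\sigma_s$ with $s\ge0$. Its \textbf{gaps} are $p_0=|\sigma_0|$ and $p_t=|\sigma_t|-|\sigma_{t-1}|$. All the arithmetic is contained in the next statement, which is proved in Section \ref{small}.

\begin{prop}\label{chain}
There are $\theta\in(0,1)$ and numbers $\gamma_m\ge0$ with $\sum2^{-m}\gamma_m<\infty$, depending only on $(D,\I)$, such that every chain in $\Sk$ satisfies
$$\prod_{t=0}^s\frac1{\Delta(\sigma_t)}\le\prod_{t=0}^s\frac{e^{\kappa_k(p_t)}}{\theta},
\qquad\text{where }\ \kappa_k(p)=\sum_{m=0}^k\gamma_m\min\Big(1,\frac p{2^m}\Big).$$
\end{prop}

Since $\kappa_k$ is subadditive, we can put it into the norm. Set $\Gamma_k=\gamma_0+\dots+\gamma_k$ and define
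$$r_0=e^{-\gamma_0},\qquad (r_{k+1}/r_k)^{2^k}=4^{-k}e^{-\Gamma_{k+1}},\qquad w_k(d)=r_k^d\,e^{\kappa_k(d)} .$$
As $\sum2^{-k}\Gamma_{k+1}\le4\sum2^{-m}\gamma_m$, the $r_k$ decrease to a limit $r_\infty>0$. As $\kappa_{k+1}(d)-\kappa_k(d)\le d\,2^{-k}\Gamma_{k+1}$, we have $w_{k+1}\le w_k\le w_0\le1$.

For a series $g=\sum g_Qx^Q$ with scalar, vector or matrix coefficients, put
$$\|g\|_k=\sum_Q|g_Q|\,w_k(|Q|),$$
where $|g_Q|$ is the sum of the moduli of the entries. This norm is submultiplicative. For a map $g$ we have $\|g'\|_k=\sum_{Q\ne0}|g_Q|\,|Q|\,w_k(|Q|-1)$. In particular $\|g\|_k\le\|g'\|_k$ if $g(0)=0$.

Below, $C$ denotes constants depending only on $(D,\I)$. We take $\varepsilon\in(0,1)$ small in terms of $(D,\I)$, and then $\eta\in(0,\varepsilon)$ small in terms of $\varepsilon$ and $(D,\I)$. After conjugating $F$ and $\Phi$ by a homothety, we may assume that $\sum_Q|(f_i')_Q|2^{|Q|}\le\eta$ and that the moduli of the resonant coefficients of $\Phi$ have sum at most $\eta$. We prove by induction that
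\begin{equation}\label{ind}
\|\Psi_k'-\Id\|_k\le(1-2^{-k})\,\varepsilon .
\end{equation}

This holds for $\Psi_0=\Id$. Assume it for $k$. Each component of $\Psi$ has norm at most $2$, so $\|f_i'\circ\Psi\|_k\le\eta$ and $\|(f_i\circ\Psi)'\|_k\le C\eta$. Since $K_i$ and $E_i$ are parts of the series $f_i\circ\Psi$, the norms of $K_i'$, $E_i'$ and $E_i$ are at most $C\eta$. Next,
$$\Psi'\circ D_i-\Id=\big(D_i(\Psi'-\Id)+K_i'\big)D_i^{-1}$$
has norm at most $C\varepsilon\le1/2$, so $\|(\Psi'\circ D_i)^{-1}\|_k\le n+1$. Therefore
$$A:=\sum_{i=0}^l\|a_i\|_k\le C\eta,\qquad B:=\sum_{i=0}^l\|b_i\|_k\le\varepsilon+C\eta\le\frac\theta2 .$$

Now iterate (\ref{ineq}). The process stops because arrows raise the degree, and it bounds $|v_\sigma|$ by a sum over the chains in $\Sk$ that end at $\sigma$. For each of them, Proposition \ref{chain} gives
$$r_k^{|\sigma|}\prod_t\Delta(\sigma_t)^{-1}\le\prod_t\theta^{-1}w_k(p_t).$$
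Summing over $\sigma_s$, then over $\sigma_{s-1}$, and so on, we find
$$\sum_{\sigma\in\Sk}|v_\sigma|\,r_k^{|\sigma|}\le\sum_{s\ge0}\frac A\theta\Big(\frac B\theta\Big)^s\le C\eta .$$
The coefficients of $u=\Psi'v$ on $\Sk$ involve only those of $v$ on $\Sk$. Hence $\sum|u_\sigma|r_k^{|\sigma|}\le C\eta$ as well. For $N<d\le2N$,
$$d\,w_{k+1}(d-1)\le2N\,e^{\Gamma_{k+1}}(r_{k+1}/r_k)^N\,r_k^{d-1}\le2^{1-k}\,r_k^d/r_\infty .$$
It follows that $\|u'\|_{k+1}\le C\eta\,2^{-k}\le2^{-k-1}\varepsilon$. As $w_{k+1}\le w_k$, this proves (\ref{ind}) for $k+1$.

Finally $w_k(d)\ge r_\infty^d$ for all $k$. So (\ref{ind}) shows that $\Phi'$, and with it $\Phi$, converges on the polydisc of radius $r_\infty$.

\subsection{Small divisors along a chain}\label{small}

Call a site \textbf{$m$-small} if $0<\delta(\sigma)<\theta\omega_m$.

\begin{lemm}\label{sep}
There are $\theta\in(0,1)$ and an integer $q\ge1$, depending only on $(D,\I)$, with the following property. For every $m\ge0$, if $q+1$ sites of a chain are $m$-small and have the same index, then the degrees of the first and the last differ by at least $2^m$.
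\end{lemm}

\begin{proof}
Let $h\ge1$ bound the exponents in a finite set of monomial generators of $\I$. Raising an exponent which is already at least $h$ does not affect membership in $\Lambda$. By Dickson's lemma, there is $\nu\ge1$ such that for each $j$ there are at most $\nu$ minimal $j$-critical multi-indices. Put $q=h\nu$. We shall decrease $\theta$ finitely many times, independently of $m$.

Suppose that the conclusion fails for $q+1$ sites of index $j$. Let $(Q,j)$ and $(Q+P,j)$ be two of them, so that $P\in\Lambda$ and $0<|P|<2^m$. For small $\theta$ we have $|\mu_i^Q|\ge|\mu_{i,j}|/2$ for all $i$.

\emph{The monomial $x^P$ is invariant.} From $|\mu_i^{Q+P}-\mu_i^Q|<2\theta\omega_m$ we get $|\mu_i^P-1|\le C\theta\omega_m$. If some $P_s\ge h$, then $(P+e_s,s)$ is a site of degree at most $2^m$. Its divisor is at most $C\theta\omega_m<\omega_m$, hence zero, and $x^P$ is invariant. The remaining $P$ are finite in number, so the same conclusion holds for them when $\theta$ is small.

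\emph{The monomial $x_jx^P$ lies in $\I$.} Let $(Q+R,j')$ be the successor of $(Q,j)$ in the chain, so that $R\le P$. If $x_jx^R\notin\I$, this successor is resonant, and so
$$\mu_i^{R+e_j}-\mu_{i,j'}=\mu_{i,j'}\,\mu_i^{-Q}\,(\mu_{i,j}-\mu_i^Q)\qquad\text{for all }i.$$
Then $(R+e_j,j')$ is a site of degree at most $2^m$ whose divisor is non-zero and at most $C\theta\omega_m<\omega_m$. This is impossible. Hence $x_jx^R\in\I$, and $x_jx^P\in\I$.

The $q$ successive differences of our sites are thus $j$-critical. At least $h$ of them dominate the same minimal $j$-critical multi-index $P_*$. The first site $(Q,j)$ then satisfies $Q+hP_*\in\Lambda$, and so $Q+\N P_*\subset\Lambda$. There are finitely many pairs $(j,P_*)$, so tameness bounds $\delta(Q,j)$ below by a positive constant. Taking $\theta$ below this constant gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
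Fix a chain in $\Sk$ and $m\le k$. A stretch of the chain along which the degree grows by at least $2^m$ contributes at least $1$ to $\ell_m=\sum_{t\ge1}\min(1,p_t/2^m)$. By Lemma \ref{sep}, there are therefore at most $q(1+\ell_m)$ $m$-small sites of each index. Since $p_0>2^m$, the total number $n_m$ of $m$-small sites of the chain satisfies
$$n_m\le nq\sum_{t\ge0}\min(1,p_t/2^m).$$
Let $\sigma$ be a site of the chain with $\Delta(\sigma)<\theta$. It is $0$-small. If $m\le k$ is the largest integer for which it is $m$-small, then $\delta(\sigma)\ge\theta\omega_{m+1}$. For $m=k$ this holds because $|\sigma|\le2^{k+1}$. Consequently
$$\prod_{t=0}^s\Delta(\sigma_t)^{-1}\le\theta^{-s-1}\prod_{m=0}^k\omega_{m+1}^{-n_m}.$$
The proposition follows with $\gamma_m=nq\ln(1/\omega_{m+1})$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rema}
The two principal cases need only part of this section. If $\I=(0)$, every arrow ends at a resonant site, so a chain contains at most one small divisor and Lemma \ref{sep} is trivial. If $\I\supset\Res$, the invariance of $x^P$ already contradicts $P\in\Lambda$. In both cases one can take $q=1$.
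\end{rema}

\section{Application to totally real $n$-manifolds}

Let $M_1,\dots,M_m$ be germs of real analytic totally real $n$-manifolds of $(\C^n,0)$. Each $M_i$ is the fixed set of an anti-holomorphic involution $\rho_i$, with linear part $L_i$. Let $F=\{\rho_i\circ\rho_j\}$, and suppose that the linear parts $D_{i,j}=L_iL_j=\mathrm{diag}(\mu_{i,j,k})$ are diagonal. As in \cite{Sto05}, the family is non-resonant on $\I$ if, for every $i$ and every site $(Q,k)$, there is $j$ with $\bar\mu_{i,j}^Q\ne\mu_{i,j,k}^{-1}$. Theorem 3.2 of \cite{Sto05} needs no correction.

\begin{theo}\label{real}
Let $\I$ be a monomial ideal stable under each map $g\mapsto\overline{g\circ L_i}$. Suppose that the family is non-resonant on $\I$, that $D$ is diophantine on $\I$, and that $F$ has a formal linearization on $\I$. Then $F$ has a holomorphic linearization $\Phi$ on $\I$, and $\Phi^{-1}\circ\rho_i\circ\Phi=L_i$ modulo the conjugate ideal $\bar\I$.
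\end{theo}

\begin{proof}
Fix $i$. Since $L_iD_{i,j}L_i=D_{i,j}^{-1}$, for each $k'$ there is $k$ such that $\bar\mu_{i,j,k'}=\mu_{i,j,k}^{-1}$ for all $j$. So no site $(Q,k')$ is resonant. By Corollary \ref{cor}(c) there is a holomorphic linearization $\Phi$, and by (\ref{rec}) it is unique modulo $\I$.

Conjugation by $\rho_i$ preserves the group generated by $F$, so $\rho_i\circ\Phi\circ L_i$ is another linearization on $\I$. Hence $\Phi^{-1}\circ\rho_i\circ\Phi\circ L_i\equiv\Id$. It remains to compose on the right with $L_i$.
\end{proof}

\section{Application to CR singularities}

Following J.~Moser and S.~Webster \cite{MW}, a CR singularity is studied in \cite{Sto05} through two holomorphic involutions $\tau_1$ and $\tau_2=\rho\circ\tau_1\circ\rho$, where $\rho$ is a linear anti-holomorphic involution. Let $T_1,T_2$ be their linear parts, and put $F=\tau_1\circ\tau_2$ and $D=T_1T_2$. Theorem 4.1 of \cite{Sto05} is stated for general compatible ideals, and we do not claim it in that generality. We prove the two cases used there, for equivalence to quadrics and for cutting varieties.

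\begin{theo}
Let $\I$ be a monomial ideal, stable under $T_1$ and $T_2$ and compatible with $\rho$. Let $D$ be diagonal and diophantine on $\I$. Suppose either that no site is resonant, or that $\I=(0)$ and $F$ is formally linearizable. Then there is a holomorphic germ $\Phi$, tangent to the identity and commuting with $\rho$, such that $\tau_j\circ\Phi\equiv\Phi\circ T_j$ for $j=1,2$.
\end{theo}

\begin{proof}
In the first case, (\ref{rec}) defines a formal linearization of $F$. In both cases, Corollary \ref{cor} then gives a holomorphic normalized linearization $\Phi$. It commutes with $\rho$, because $\rho\circ F\circ\rho=F^{-1}$.

Since $\tau_j\circ F\circ\tau_j=F^{-1}$, the map $\tau_j\circ\Phi\circ T_j$ also linearizes $F$ on $\I$. If no site is resonant, it is congruent to $\Phi$, and we are done.

If $\I=(0)$, conjugate by $\Phi$. Then $\tau_1\circ\tau_2=T_1T_2$, that is, $T_1\tau_1=T_2\tau_2$. The usual average
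$$H=\tfrac12(\Id+T_1\tau_1)=\tfrac12(\Id+T_2\tau_2)$$
commutes with $\rho$ and satisfies $H\circ\tau_j=T_jH$. So $\Phi\circ H^{-1}$ has the required properties.
\end{proof}

\end{document}
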